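# Bounding the Higgs Coupling to W Bosons and the Higgs Width without the Doublet Assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** On-shell LHC rates fix the Higgs couplings only up to a common factor, which is often removed by imposing $\kappa_W\le1$. We derive an inequality that replaces this assumption by a measurement of $W_L^+W_L^+$ scattering below a finite energy. It allows any number of new scalars and vectors of any mass and width, including doubly charged scalars inside the measured range. The ultraviolet completion may be weakly or strongly coupled. The only restriction on the spectrum is that intermediate states of spin two or more be heavy, and we show that this restriction is necessary. The inequality is derived for vanishing gauge couplings, and it is sharp. It gives upper bounds on the total and partial Higgs widths.

## 1. Introduction

Every on-shell Higgs rate at the LHC is a product of two partial widths divided by the total width $\Gamma$. A common increase of all couplings can therefore be concealed by undetected decays. Let $\kappa\equiv\kappa_W$ be the $hWW$ coupling in units of its Standard Model (SM) value. The signal strength for $Wh$ production with $h\to WW^*$ is

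$$\mu_W=\kappa^4\,\Gamma_{\rm SM}/\Gamma ,\tag{1}$$

so an upper bound on $\kappa$ is an upper bound on $\Gamma$. Part C of the Les Houches 2003 report [1] used $\kappa\le1$, which holds at tree level for doublets and singlets, with a 5% margin on $\kappa^2$. This constraint is still used in coupling fits [2], but it fails for higher multiplets [3].

Several replacements have been proposed. The most sensitive direct one is off-shell $gg\to ZZ$ production [4], where new states can interfere destructively and hide an enhancement [5,6]. Stylianou and Weiglein [7] recently quantified this for single additional scalars. They note that quantitative statements are difficult for strongly interacting scenarios and for several new states. Precision electroweak data also constrain $\kappa$ [8], but through loops to which other new particles can contribute.

Same-sign $W$ scattering was proposed as a probe of $\kappa$ in Ref. [9] and of $\Gamma$ in Ref. [10]. These analyses modify the Higgs couplings and keep the SM spectrum. Since $\kappa>1$ requires new states, they leave open whether those states can cancel the signal.

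The closest general result is the sum rule of Falkowski, Rychkov and Urbano [11], which extends Ref. [12]:

$$1-\kappa^2=c_\infty+\frac{v^2}{\pi}\int_0^\infty\frac{ds}{s}\left(\sigma^{+-}-\sigma^{++}\right).\tag{2}$$

It involves total cross sections at all energies and a contribution $c_\infty$ from infinity. Twice-subtracted relations were used in Ref. [13] to bound the related coefficient $c_H$ numerically. The bound found there for effective theories assumes that the absorptive parts of all channels and spins are negligible below a cutoff, or else given as input.

Here we show that, after an angular average, neutral states and heavy states can only raise the same-sign amplitude. We then construct an energy average to which light doubly charged scalars do not contribute. The resulting bound on $\kappa$, Eq. (17), uses only the same-sign channel, only energies below a chosen value, and no information about $c_\infty$.

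Section 2 lists the assumptions. Sections 3 and 4 establish the positivity property, Section 5 derives the bounds, and Section 6 discusses their sharpness and limitations.

## 2. Setup

As in Refs. [11–13] we take $g,g'\to0$, so that $W_L^\pm$ are massless Goldstone bosons $\pi^\pm$. Let $T(s,t,u)$ be the amplitude for $\pi^+\pi^+\to\pi^+\pi^+$. It is symmetric in $t$ and $u$, and both crossed channels describe elastic $\pi^+\pi^-$ scattering. We write

$$\tau=-t,\qquad \omega=-u,\qquad \tau+\omega=s .$$

Let $\sigma_J^{++}$ and $\sigma_J^{+-}$ be the contributions of angular momentum $J$ to the total cross sections, elastic plus inelastic. They define non-negative measures

$$d\nu_J=\frac{v^2}{\pi}\,\sigma_J^{++}(m^2)\,\frac{dm^2}{m^2},\qquad d\mu_J=\frac{v^2}{\pi}\,\sigma_J^{+-}(m^2)\,\frac{dm^2}{m^2},\tag{3}$$

with $v=246$ GeV. Bose symmetry restricts $d\nu_J$ to even $J$. The observed Higgs boson contributes $\kappa^2\delta(m^2-m_h^2)\,dm^2$ to $d\mu_0$.

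We make three assumptions.

**(A1) Low-energy theorem.** Near the origin $T=-s/v^2$, up to terms that vanish faster than linearly. This follows from the pattern of symmetry breaking and $\rho=1$ [14].

**(A2) Analyticity.** $T$ obeys twice-subtracted dispersion relations at $s=0$ and at fixed $t$ with $-M^2<t\le0$. The sum $\sum_J\int(d\mu_J+d\nu_J)/(m^2+M^2)$ converges. Growth of Froissart type is allowed.

**(A3) Spin gap.** For $J\ge2$, the measures $d\mu_J$ and $d\nu_J$ vanish for $m<M$.

The measures with $J=0,1$ are arbitrary at all masses, and so is everything above $M$. At tree level, (A3) says that resonances of spin two or more are heavier than $M$. Beyond tree level it also neglects the D and higher waves of light-particle loops below $M$. This is weaker than the usual assumption of positivity analyses [15], where the light S and P waves are neglected as well.

Our observable is the amplitude averaged over a central angular range,

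$$A(s)=\langle T\rangle\equiv\frac1{2c}\int_{-c}^{c}T\;d\cos\theta .\tag{4}$$

For $c=1$ this is $32\pi a_0$, with $a_0$ the S wave. Taking $c<1$ removes the forward region, where photon exchange dominates in practice.

We use energies $s\le S$, with $c$ and $S$ satisfying any one row of Table 1.

| Angular range | Energy range | $y_0$ |
|---|---|---|
| $c=1$ | $\sqrt S\le 2M/3$ | $2/9$ |
| $c\ge4/5$ | $\sqrt S\le M/2$ | $1/8$ |
| $c\ge2/3$ | $\sqrt S\le M/3$ | $1/18$ |

*Table 1: Allowed angular and energy ranges. Here $y_0$ is the largest value of $S/2M^2$.*

## 3. Dispersive representation

### 3.1 Scalars and vectors

The exchange of a neutral state with $J=0$ or $J=1$ is described by

$$K_0=\frac{\tau^2}{m^2+\tau}+\frac{\omega^2}{m^2+\omega},\qquad K_1=\frac{\tau(s+\omega)}{m^2+\tau}+\frac{\omega(s+\tau)}{m^2+\omega}.\tag{5}$$

Near $t=m^2$ these behave as $m^4P_J(1+2u/m^2)/(m^2-t)$, as required by Eq. (3). Both are non-negative in the physical region, for every $m$.

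Define a remainder $R$ by

$$v^2T=-s+\int\frac{s^2\,d\nu_0}{m^2-s-i0}+\int K_0\,d\mu_0+\int K_1\,d\mu_1+R .\tag{6}$$

The three integrals reproduce all absorptive parts with $J\le1$. By (A2) and dominated convergence, they vanish faster than linearly at the origin and grow more slowly than quadratically at infinity.

Hence $R$ is symmetric in $t$ and $u$, obeys twice-subtracted dispersion relations, and has absorptive parts only for $J\ge2$ and $m\ge M$. By (A1), it vanishes to second order at the origin along the lines $t=0$ and $s=0$.

### 3.2 Higher spins

We use crossing to fix the subtraction terms, as in Roy's equations [16]. All sums below run over $J\ge2$.

On the lines $t=0$ and $s=0$ there are no free subtraction constants:

$$R(x,0,-x)=\sum_J\int\left[\frac{x^2\,d\nu_J}{m^2-x}+\frac{x^2\,d\mu_J}{m^2+x}\right],\qquad R(0,-x,x)=\sum_J(-1)^J\!\int\frac{2m^2x^2\,d\mu_J}{m^4-x^2}.\tag{7}$$

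The factor $(-1)^J$ arises because $s=0$ is the backward direction for $\pi^+\pi^-$ scattering.

At fixed $t=-\tau$ we subtract at the two points $u=0$ and $s=0$:

$$R(s,t,u)=\frac s\tau R(\tau,-\tau,0)+\frac u\tau R(0,-\tau,\tau)-su\sum_J\int\frac{m^2P_J(1-2\tau/m^2)}{m^2-\tau}\left[\frac{d\nu_J}{m^2-s}+\frac{d\mu_J}{m^2-u}\right].\tag{8}$$

For $\tau\le s\le S<M^2$ the Legendre polynomials are evaluated at physical angles, so the sums converge absolutely.

Since $R(\tau,-\tau,0)=R(\tau,0,-\tau)$, both subtraction terms are given by Eq. (7). We obtain

$$R=\sum_J\int\left(k_J^{++}\,d\nu_J+k_J^{+-}\,d\mu_J\right).$$

In units $m^2=1$, and with $P_J=P_J(1-2\tau)$, the kernels are

$$k_J^{++}=\frac{s\,[\tau(1-s)+\omega P_J]}{(1-\tau)(1-s)},\tag{9}$$

$$k_J^{+-}=\frac{s\tau}{1+\tau}-(-1)^J\frac{2\tau\omega}{1-\tau^2}+\frac{s\,\omega\,P_J}{(1-\tau)(1+\omega)} .\tag{10}$$

As a check, $k_0^{++}=s^2/(1-s)$, $k_0^{+-}=K_0$ and $k_1^{+-}=K_1$.

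## 4. Positivity of the higher-spin contribution

We now show that $\langle R\rangle\ge0$. Although $R$ is symmetric in $t$ and $u$, the individual kernels are not, so we may choose the hemisphere in which to average them. We take the backward one:

$$\tau=y(1+z),\qquad\omega=y(1-z),\qquad 0\le z\le c,\qquad y=s/2\le y_0 .$$

Thus $\omega\le\tau\le s\le4/9$.

The only property of the Legendre polynomials that we need is

$$P_J(x)\ge-\tfrac12\qquad\text{for }-\tfrac12\le x\le1\text{ and all }J.\tag{11}$$

This is a standard consequence of their positive definiteness [17]. Take three unit vectors $n_a$ with all mutual scalar products equal to $x$. The addition theorem gives

$$3+6P_J(x)=\frac{4\pi}{2J+1}\sum_{\lambda}\Big|\sum_aY_{J\lambda}(n_a)\Big|^2\ge0 .$$

### 4.1 Doubly charged states

Since $1-s>1/2$ and $\tau\ge\omega$, Eqs. (9) and (11) give $k_J^{++}\ge0$ at every angle in the hemisphere.

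### 4.2 Neutral states

In Eq. (10) the least favourable case is $(-1)^J=1$ and $P_J=-1/2$. Using $s-2\omega=sz$, we find for all $J$

$$k_J^{+-}\ge\frac{2y^2}{1-\tau}\,d(z,y),\qquad d=\frac{(1+z)^2}{1+y(1+z)}-(1+z)-\frac{1-z}{2\,[1+y(1-z)]}.\tag{12}$$

The function $d$ increases with $z$ and decreases with $y$:

$$\partial_zd=\frac{(1+z)(2+\tau)}{(1+\tau)^2}-1+\frac1{2(1+\omega)^2}>0,\qquad \partial_yd=-\frac{(1+z)^3}{(1+\tau)^2}+\frac{(1-z)^2}{2(1+\omega)^2}<0 .$$

The first inequality uses $2+\tau>(1+\tau)^2$, valid for $\tau\le1/2$. The second uses $(1+z)/(1+\tau)\ge(1-z)/(1+\omega)$.

The factor $1/(1-\tau)$ also increases with $z$. By Chebyshev's integral inequality, the average of $d/(1-\tau)$ is at least the product of the two averages. It therefore suffices that $\Phi(c,y_0)\ge0$, where

$$\Phi(c,y)=\int_0^c d\,dz=\Big(c+\frac{c^2}2\Big)\Big(\frac1y-1\Big)-\frac c{y^2}-\frac c{2y}+\frac1{y^3}\ln\Big(1+\frac{yc}{1+y}\Big)-\frac1{2y^2}\ln\Big(1-\frac{yc}{1+y}\Big).$$

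For the three rows of Table 1,

$$\Phi\big(1,\tfrac29\big)=\tfrac{729}8\ln\tfrac{13}{11}+\tfrac{81}8\ln\tfrac{11}9-\tfrac{69}4\simeq0.0046,$$

$$\Phi\big(\tfrac45,\tfrac18\big)=512\ln\tfrac{49}{45}+32\ln\tfrac{45}{41}-\tfrac{1164}{25}\simeq0.0197,$$

$$\Phi\big(\tfrac23,\tfrac1{18}\big)=5832\ln\tfrac{59}{57}+162\ln\tfrac{57}{55}-\tfrac{1862}9\simeq0.0208 .$$

All three are positive. Because $d$ increases with $z$, they remain positive for larger $c$. This proves $\langle R\rangle\ge0$.

### 4.3 The averaged amplitude

Let $H(s)=\langle K_0\rangle$ at $m=m_h$. The convexity of $x^2/(m_h^2+x)$ gives

$$H(s)\ge\frac{s^2}{s+2m_h^2}.\tag{13}$$

The tree-level SM amplitude is $v^2A_{\rm SM}=-s+H$. Writing $\Delta A=A-A_{\rm SM}$ and separating the Higgs pole from $d\mu_0$ in Eq. (6), we arrive at

$$v^2\Delta A(s)=(\kappa^2-1)\,H(s)+\int\frac{s^2\,d\nu_0}{m^2-s-i0}+N(s),\qquad N(s)\ge0,\tag{14}$$

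for $0<s\le S$. The real function $N$ collects all other neutral scalars, all vectors and all higher-spin states. In particular $\mathrm{Im}\,A=s\,\sigma^{++}$.

The effect of $\kappa>1$ can thus be reduced only by doubly charged $J=0$ states lighter than $\sqrt s$. In $gg\to ZZ$, by contrast, a neutral scalar enters through a product of two different couplings, which can have either sign.

## 5. Bounds on the coupling and the widths

### 5.1 A measurement at one energy

Suppose first that the same-sign absorptive part can be neglected up to the energy $\sqrt s$. The integral in Eq. (14) is then non-negative, and

$$\kappa^2\le1+\frac{v^2\,\Delta A(s)}{H(s)} .\tag{15}$$

The right-hand side is the value of $\kappa^2$ that one would extract with no new states included. That value is therefore an upper bound on the true one.

### 5.2 A finite-energy sum rule

Doubly charged scalars below $\sqrt S$ can be eliminated without knowing their number, masses or decay modes. We use a square-root weight that combines real and imaginary parts, a device known from pion–nucleon dispersion relations [18]:

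$$L[f]=\int_0^S\frac{ds}{s^2}\left[\sqrt{s(S-s)}\;\mathrm{Re}f+\Big(\frac S2-s\Big)\,\mathrm{Im}f\right].$$

We take $S$ not to coincide with a narrow pole. For $0<m^2<S$,

$$\mathrm{P}\!\!\int_0^S\frac{\sqrt{s(S-s)}}{m^2-s}\,ds=\pi\Big(m^2-\frac S2\Big),$$

while the imaginary part of the pole contributes $\pi(S/2-m^2)$. The two terms cancel. For $m^2>S$ the integral is elementary, and altogether

$$L\!\left[\frac{s^2}{m^2-s-i0}\right]=\begin{cases}0,& m^2<S,\\[1mm] \dfrac\pi2\left(m-\sqrt{m^2-S}\right)^2,& m^2>S.\end{cases}\tag{16}$$

With $i0$ replaced by a finite $i\eta$, this expression is bounded uniformly in $\eta$ and falls as $1/m^2$. By (A2), $L$ may therefore be taken inside the integral over $d\nu_0$.

We apply $L$ to Eq. (14). The second term is non-negative by Eq. (16), and the third because $N$ is real and non-negative. This gives our main result:

$$\boxed{\;\kappa^2\le\kappa_{\max}^2\equiv1+\frac{v^2}{L[H]}\int_0^S\frac{ds}{s}\left[\sqrt{\frac{S-s}{s}}\;\mathrm{Re}\,\Delta A(s)+\Big(\frac S2-s\Big)\,\sigma^{++}(s)\right]\;}\tag{17}$$

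The normalization is a known function of $m_h$, $S$ and $c$. By Eq. (13) it satisfies

$$L[H]\ge\frac\pi2\left(\sqrt{S+2m_h^2}-\sqrt2\,m_h\right)^2 .$$

A weaker bound needs no phase information. Let $\sigma_c$ be the elastic cross section for $|\cos\theta|\le c$. The Cauchy–Schwarz inequality gives

$$\mathrm{Re}\,\Delta A\le\sqrt{32\pi s\,\sigma_c/c}-A_{\rm SM}.\tag{18}$$

The $\sigma^{++}$ term in Eq. (17) is negative for $s>S/2$ and may be dropped there. Upper limits on two rates, $\sigma_c$ below $S$ and $\sigma^{++}$ below $S/2$, are therefore sufficient.

### 5.3 Total and partial widths

As in Ref. [1], we assume the SM tensor structure for the on-shell $hWW$ vertex. Let $\mu_d$ be the signal strength for $Wh$ production with $h\to d$. Define $\bar\mu=\sum_dB_d^{\rm SM}\mu_d$, summed over the observed modes.

From $\mu_d=\kappa^2B_d/B_d^{\rm SM}$ we have $\bar\mu=\kappa^2(1-B_{\rm unobs})$, where $B_{\rm unobs}$ is the branching ratio into all other modes. Together with Eqs. (1) and (17), this gives

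$$\frac{\bar\mu^2}{\mu_W}\le\frac{\Gamma}{\Gamma_{\rm SM}}\le\frac{\kappa_{\max}^4}{\mu_W},\qquad \frac{\Gamma_d}{\Gamma_d^{\rm SM}}\le\kappa_{\max}^2\,\frac{\mu_d}{\mu_W},\qquad B_{\rm unobs}\le1-\frac{\bar\mu}{\kappa_{\max}^2}.\tag{19}$$

In the fits of Ref. [1], the assumed limit $\kappa^2<1.05$ can thus be replaced by the measurable quantity $\kappa_{\max}^2$.

## 6. Discussion

### 6.1 Earlier results as limits

Tree-level doublet and singlet models have $d\nu_0=0$, $M=\infty$ and a bounded amplitude. Equation (15) with $s\to\infty$ then returns $\kappa\le1$.

If $M=\infty$ and $\mathrm{Re}\,\Delta A/s\to0$, the formal limit $S\to\infty$ of Eq. (17) is

$$\kappa^2-1\le\frac{v^2}{\pi}\int_0^\infty\frac{ds}{s}\,\sigma^{++}.$$

This is the upper bound implied by Eq. (2) for $c_\infty\ge0$. At finite $S$, the measured real part replaces the unknown high-energy contributions.

### 6.2 Sharpness

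Consider the Higgs pole together with doubly charged poles of total weight $\int d\nu_0=\kappa^2-1$, all below $\sqrt S$, and nothing else. This amplitude satisfies (A1)–(A3) and stays bounded at high energy.

Far above the poles, $\Delta A$ is negative and does not grow, so a fit with no new states would find $\kappa<1$. Equation (17) instead holds with equality, because $N=0$ and Eq. (16) vanishes. It returns the true coupling for every $\kappa\ge1$, and so cannot be tightened under our assumptions.

### 6.3 The spin gap is necessary

Consider

$$U=\frac{m^6}{(m^2-t)(m^2-u)}-m^2+s-(\ln2)\,K_0-(9\ln2-6)\,K_1 .$$

At $t=m^2$, with $x=1+2u/m^2$, the first term has the angular dependence

$$\frac2{3-x}=2\sum_J(2J+1)\,Q_J(3)\,P_J(x).$$

All coefficients are positive. The first two are $\ln2$ and $9\ln2-6$, so $U$ describes a neutral tower with $J\ge2$ only.

Adding a positive multiple of $U$ to $v^2T$ preserves (A1), (A2) and the positivity of the measures. For $s\gg m^2$ at fixed angle, $K_0\to s$ and $K_1\to3s$, so that

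$$U\to(19-28\ln2)\,s\simeq-0.41\,s .$$

A light tower of this kind can cancel the growth $(\kappa^2-1)s$ without any doubly charged state. Hence (A3) cannot simply be dropped. We do not claim that the ranges in Table 1 are the largest possible.

### 6.4 Finite W mass

For a general ultraviolet completion we have proved Eq. (17) only for $g,g'\to0$. The leading gauge contribution is photon and $Z$ exchange, which cancels in $\Delta A$. We expect the remaining corrections to be of relative order $m_W/\sqrt S$, but have not bounded them.

For extensions of the scalar sector with $\rho=1$, the argument can be repeated exactly at tree level. Let $E$ and $p$ be the $W$ energy and momentum in the centre-of-mass frame. The gauge diagrams are those of the SM, and scalar exchange contributes

$$v^2T_{\rm scalar}=\sum_i\kappa_i^2\left[\frac{4(p^2-E^2\cos\theta)^2}{m_i^2-t}+\frac{4(p^2+E^2\cos\theta)^2}{m_i^2-u}\right]+\sum_j|\lambda_j|^2\,\frac{(s-2m_W^2)^2}{m_j^2-s-i0}.$$

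Here $\kappa_i$ and $\lambda_j$ are the $WW$ couplings of the neutral and doubly charged scalars. Each neutral term is non-negative, so $\Delta A$ again has the form of Eq. (14).

We now define $L$ on the interval $[4m_W^2,S]$, with the replacements

$$\sqrt{s(S-s)}\to\sqrt{(s-4m_W^2)(S-s)},\qquad \frac S2\to\frac S2+2m_W^2,\qquad \frac1{s^2}\to\frac1{(s-2m_W^2)^2}.$$

The calculation leading to Eq. (16) is unchanged apart from a shift of $s$. Therefore $\kappa^2\le1+v^2L[\Delta A]/L[H]$ holds with exact masses, where $H$ is the average of the square bracket above at $m_i=m_h$. The only condition is that the doubly charged scalars are heavier than $2m_W$.

### 6.5 Required precision

At high energy the SM amplitude, including gauge exchange, is

$$v^2T_{\rm SM}=-2m_h^2-m_Z^2\left(\frac8{\sin^2\theta}-2\right).$$

For $c=4/5$ its mean is $-(326\ {\rm GeV})^2$ and its root mean square is $(331\ {\rm GeV})^2$.

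Suppose that the longitudinal rate in this angular range is found to be at most twice its SM value, that no doubly charged state lies below $\sqrt s$, and that $M\ge2\sqrt s$. Equations (13), (15), (18) and (19) then give the following limits.

| $\sqrt s$ | Limit on $\kappa^2$ | Limit on $\mu_W\,\Gamma/\Gamma_{\rm SM}$ |
|---|---|---|
| 1 TeV | 1.27 | 1.6 |
| 2 TeV | 1.07 | 1.14 |

*Table 2: Limits implied by a factor-of-two bound on the longitudinal rate.*

These numbers illustrate the inequality and are not a collider projection. Evidence for longitudinal polarization in same-sign production is recent [19], and we derive no limit from present data.

## 7. Summary

Absolute Higgs couplings have so far been extracted from LHC rates by restricting the scalar representations, or by assuming that new states do not cancel an off-shell or loop effect. We have shown that in same-sign longitudinal $W$ scattering the absence of such cancellations can be proved.

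Neutral scalars and vectors of any mass, and heavy states of any spin, all raise the averaged amplitude. Light doubly charged scalars drop out of a suitable energy average. For vanishing gauge couplings, and with a gap for spin two and higher, Eq. (17) therefore bounds $\kappa_W$ by finite-energy data, including in strongly coupled theories and in theories with many new states. Equation (19) converts this into bounds on the total width, the partial widths and the unobserved branching ratio.
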